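\documentclass[11pt]{amsart}

\usepackage{parskip}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introquestion}[introthm]{Question}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\so}{\mathcal{O}}
\newcommand{\fC}{\mathbb{C}}
\newcommand{\fQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\me}{\tilde{\alpha}}
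\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Minimal exponents and numerical data of log resolutions]{Minimal exponents and numerical data of log resolutions for isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the minimal exponent of a hypersurface singularity, unlike its log canonical threshold, cannot be computed from the numerical data of a log resolution. Any two rational numbers greater than $2$ are the minimal exponents of isolated singularities that have log resolutions with the same dual complex, multiplicities and discrepancies. In particular these data do not detect $k$-Du Bois or $k$-rational singularities for any $k\ge2$. We also show that the log canonical thresholds of all sums of products of the maximal ideal and the ideals of derivatives of the equation determine the minimal exponent up to a factor of $2$, and that this factor is optimal, even when the numerical data are given as well.
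\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial on $X=\fC^n$, $n\ge 2$, such that $Z=(f=0)$ has an isolated singularity at the origin, and let $b_f(s)$ be its local Bernstein-Sato polynomial. The \emph{minimal exponent} $\me_f$ is the negative of the largest root of $b_f(s)/(s+1)$. It refines the log canonical threshold, since $\lct(f)=\min\{\me_f,1\}$ (see \cite[Theorem 10.6]{Kol97}), and the singularity is rational if and only if $\me_f>1$ \cite{Sai93}. Its larger values govern the triviality of the Hodge ideals of $Z$ and the higher Du Bois and higher rational conditions.

The log canonical threshold is a simple function of the numbers attached to a log resolution. This paper is about whether the same is true for $\me_f$. We work in a neighborhood of the origin and use the following notation:
\begin{itemize}
\item $\fm$ is the ideal of the origin, and $\lct$ is the log canonical threshold at the origin.

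\item $\pi:Y\to X$ is a log resolution of $(X,Z)$ which is an isomorphism away from the origin. Its exceptional prime divisors are $E_i$, and $B$ is the strict transform of $Z$.

\item $A_i$, $N_i$ and $m_i$ are the integers given by
$$K_{Y/X}=\sum_i(A_i-1)E_i,\qquad \pi^*Z=B+\sum_iN_iE_i,\qquad m_i=\ord_{E_i}(\fm).$$

\item $\fd_k(f)$ is the ideal generated by the partial derivatives of $f$ of order at most $k$. Thus $\fd_0(f)=(f)$ and $\fd_1(f)=(f,\partial_1f,\ldots,\partial_nf)$.
\end{itemize}
By the \emph{numerical data} of $\pi$ we mean the dual complex of $B+\sum_iE_i$, with the label $(A_i,N_i,m_i)$ on the vertex $E_i$ and the label $(1,1,0)$ on the vertex $B$.

The numerical data determine $\lct(f)=\min\{1,\min_iA_i/N_i\}$. For the minimal exponent, Musta\c{t}\u{a} and Popa \cite[Corollary D]{MP20} proved the inequality
\begin{equation}\label{E:lichtin}
\me_f\ge\min_i\frac{A_i}{N_i},
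\end{equation}
which goes back to the work of Lichtin \cite{Lic89}. Koll\'ar \cite[\S10]{Kol97} observed that equality cannot hold in general, because further blow-ups may lower the right hand side. This rules out one particular formula. It leaves open whether some other rule recovers $\me_f$ from the numerical data, for instance by recognizing the superfluous divisors in the dual complex and discarding them. The description of $\me_f$ on a log resolution found by Chen and Musta\c{t}\u{a} \cite{CM25} is of a different kind, as it uses higher direct images of twisted sheaves of logarithmic forms. We prove that no such rule exists:

\begin{introthm}\label{thma}
For any rational numbers $2<a<b$, there exist an integer $n$ and polynomials $f,g$ on $\fC^n$, with isolated singularities at the origin, such that
$$\me_f=b,\qquad \me_g=a,$$
and such that $f$ and $g$ have log resolutions with isomorphic numerical data.
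\end{introthm}

Both resolutions are compositions of blow-ups along smooth centers. Since $b/a$ is arbitrary, the numerical data do not even determine the minimal exponent up to a constant factor.

The multiplier ideal of $\alpha Z$ is trivial or not according to the numerical data of any log resolution. Theorem \ref{thma} shows that this fails for the Hodge ideals $I_k(\alpha Z)$ with $k\ge2$:

\begin{introcor}\label{C:B}
Let $k\ge2$ be an integer and let $0<\alpha\le1$ be rational. None of the following properties of an isolated hypersurface singularity $Z$ is determined by the dimension and the numerical data of a log resolution:
\begin{enumerate}
\item the Hodge ideal $I_k(\alpha Z)$ is trivial;
\item $Z$ is $k$-Du Bois;
\item $Z$ is $k$-rational.
\end{enumerate}
\end{introcor}

A second way to look for a numerical formula is to replace $(f)$ by an ideal built from the derivatives of $f$. Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite[Theorem 1.2]{CKM22} proved that
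\begin{equation}\label{E:ckm}
\me_f\ge\lct\big((f)+\fd_1(f)^2\big),
\end{equation}
and, following a question of D. Kim, Musta\c{t}\u{a} \cite{Mus26} compared $\me_f$ with $\lct(\fm\cdot\fd_1(f))$. All thresholds of this type are encoded in the set
$$\cP(f)=\Big\{(t,t_0,t_1,\ldots)~:~\Big(X,\ \fm^{t}\prod_{k\ge0}\fd_k(f)^{t_k}\Big)\textrm{ is log canonical at the origin}\Big\},$$
where the entries are nonnegative real numbers, almost all zero (see Lemma \ref{L:summation}). This is an instance of the LCT-polytopes of \cite{LM11}. We find how closely it determines the minimal exponent:

\begin{introthm}\label{thmc}
The following statements hold for polynomials with isolated singularities at the origin.
\begin{enumerate}
\item If $\cP(f)=\cP(g)$, then $\me_f\le2\me_g$.
\item For every $\epsilon>0$ there exist $f$ and $g$, in the same number of variables, such that $\cP(f)=\cP(g)$, such that $f$ and $g$ have log resolutions with isomorphic numerical data, and such that
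$$\me_f>(2-\epsilon)\me_g.$$
\end{enumerate}
In particular, no expression in $\fm$ and the $\fd_k(f)$ formed with sums, products and integral closures has log canonical threshold $\me_f$ for all $f$, even if the expression is allowed to depend on $n$ and on the multiplicity of $f$.
\end{introthm}

Part (1) is a short deduction from (\ref{E:ckm}) and a theorem of Musta\c{t}\u{a}. Theorem \ref{thma} and part (2) come from a single construction. We choose $g$ so that its projective tangent cone is singular, but can be resolved by blowing up a linear subspace along which it has multiplicity one. These blow-ups are needed to resolve $g$, and the last one computes $\me_g$. Numerically, however, they look exactly like superfluous blow-ups of the kind in Koll\'ar's observation, performed on the cone over a smooth hypersurface.

The numerical data determine $\me_f$ when $\me_f\le1$, and Theorem \ref{thma} treats all values greater than $2$. We do not settle the remaining interval, where the construction breaks down (see Remark \ref{R:codimone}):

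\begin{introquestion}\label{Q:two}
Do the numerical data of a log resolution determine $\min\{\me_f,2\}$?
\end{introquestion}

\section{Preliminaries}

\subsection{Minimal exponents}\label{S:minexp}
Besides the lower bounds (\ref{E:lichtin}) and (\ref{E:ckm}), we use two upper bounds. Given positive weights $w_1,\ldots,w_n$ for the coordinates, we write $\wt(f)$ for the least weight of a monomial occurring in $f$.

\begin{lemma}\cite[Proposition 2.1]{CDM25}\label{L:weights}
If $0\neq f\in\fm^2$, then for any positive weights we have
$$\me_f\le\frac{w_1+\cdots+w_n}{\wt(f)}.$$
\end{lemma}

\begin{lemma}\cite[Theorem 3.8]{Mus26}\label{L:product}
If $\fa\subseteq\fm$ is an ideal and $0\ne f\in\fm\fa$, then $\me_f\le\lct(\fa)$.
\end{lemma}

We also need the behavior of the minimal exponent in families.

\begin{lemma}\label{L:families}
Let $(f_\tau)_{\tau\in S}$ be an algebraic family of nonzero polynomials vanishing at the origin, over a smooth connected variety $S$.
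\begin{enumerate}
\item \cite[Theorem E(2)]{MP20} The function $\tau\mapsto\me_{f_\tau}$ is lower semicontinuous in the Zariski topology.
\item \cite{Var82} If all $f_\tau$ have isolated singularities at the origin with the same Milnor number, then this function is constant.
\end{enumerate}
\end{lemma}

Finally, the properties in Corollary \ref{C:B} are expressed through $\me_f$ as follows.

\begin{lemma}\label{L:criteria}
Let $k\ge0$ be an integer and let $0<\alpha\le1$ be rational. Near the origin:
\begin{enumerate}
\item \cite[Corollary C]{MP20} $I_k(\alpha Z)=\so_X$ if and only if $\me_f\ge k+\alpha$;
\item \cite{MOPW23,JKSY22} $Z$ is $k$-Du Bois if and only if $\me_f\ge k+1$;
\item \cite{FL24,MP25} $Z$ is $k$-rational if and only if $\me_f>k+1$.
\end{enumerate}
\end{lemma}

\subsection{Log canonical thresholds of products of ideals}\label{S:lct}
Let $\fa_1,\ldots,\fa_p$ be nonzero ideals. The pair $(X,\prod_i\fa_i^{t_i})$ is log canonical at the origin if
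$$\sum_it_i\ord_E(\fa_i)\le A_E$$
for every prime divisor $E$ on or over $X$ whose center contains the origin, where $A_E$ is the log discrepancy. It is enough to test the divisors of one log resolution of $\prod_i\fa_i$. Since $\fd_k(f)$ is trivial for large $k$, the set $\cP(f)$ is therefore cut out by finitely many closed linear inequalities. The ideals $\fd_k(f)$ do not depend on the choice of local coordinates.

\begin{lemma}\label{L:summation}
The set $\cP(f)$ determines the log canonical threshold of every ideal obtained from $\fm$ and the $\fd_k(f)$ by a given sequence of sums, products and integral closures.
\end{lemma}

\begin{proof}
Integral closure does not change the order of an ideal along a divisor, so we may omit this operation. The ideal then has the form $\fb_1+\cdots+\fb_q$, where each $\fb_l$ is a product of powers of $\fm$ and the $\fd_k(f)$. The summation formula for multiplier ideals \cite{JM08} states that
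$$\mathcal{J}\big((\fb_1+\cdots+\fb_q)^\lambda\big)=\sum_{\lambda_1+\cdots+\lambda_q=\lambda}\mathcal{J}\big(\fb_1^{\lambda_1}\cdots\fb_q^{\lambda_q}\big).$$
In a local ring a sum of ideals is trivial exactly when one summand is trivial. Hence $\lct(\sum_l\fb_l)$ is the supremum of $\sum_l\lambda_l$ over all $\lambda_l\ge0$ for which $(X,\prod_l\fb_l^{\lambda_l})$ is log canonical at the origin. This depends only on $\cP(f)$.
\end{proof}

\section{Proof of Theorem A}\label{S:proofofa}

Throughout this section we fix integers
\begin{equation}\label{E:parameters}
c\ge2,\qquad d\ge2,\qquad r\ge1,\qquad n>cd.
\end{equation}
We consider polynomials on $\fC^n$ of the form
\begin{equation}\label{E:shape}
F=G+h,\qquad G=u_1P_1+\cdots+u_cP_c\neq0,
\end{equation}
where $u_l$, $P_l$ and $h$ are homogeneous, $\deg u_l>0$, $\deg u_l+\deg P_l=d$ and $\deg h=d+r$. The forms $P_l$ and $h$ are allowed to be zero. We attach to (\ref{E:shape}) the subschemes $T'\subseteq T\subseteq W\subset\PP^{n-1}$ given by
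$$W=(u_1=\cdots=u_c=0),\qquad T=W\cap(P_1=\cdots=P_c=0),\qquad T'=T\cap(h=0).$$

\begin{definition}\label{D:admissible}
The expression (\ref{E:shape}) is \emph{admissible} if:
\begin{enumerate}
\item $W$ is smooth and connected, of codimension $c$;
\item the hypersurface $(G=0)\subset\PP^{n-1}$ is smooth outside $W$;
\item $T$ is empty or smooth of codimension $c$ in $W$, and $T'$ is empty or smooth of codimension $c+1$ in $W$.
\end{enumerate}
\end{definition}

The point of the next statement is that its conclusion is the same whether or not $T$ is empty.

\begin{proposition}\label{P:resolution}
If $F$ has an admissible expression, then it has an isolated singularity at the origin and a log resolution with exceptional divisors $E_0,\ldots,E_r$ such that
$$(A_j,N_j,m_j)=(n+jc,\ d+j,\ 1)\qquad\textrm{for}~0\le j\le r.$$
Its dual complex is the simplicial complex whose maximal faces are the triangles $\{B,E_j,E_{j+1}\}$, for $0\le j<r$.
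\end{proposition}

\begin{proof}
\emph{Step 1: the blow-ups.} Let $Y_0\to X$ be the blow-up of the origin, with exceptional divisor $E_0$, and let $p:Y_0\to\PP^{n-1}$ be the natural line bundle projection. Put $S_0=p^{-1}(W)$. For $0\le j<r$, let $Y_{j+1}\to Y_j$ be the blow-up of $S_j\cap E_j$, let $E_{j+1}$ be its exceptional divisor, and let $S_{j+1}$ be the strict transform of $S_j$. We put $Y=Y_r$ and keep the names $E_j$ for the strict transforms on $Y$.

Over a standard affine chart of $\PP^{n-1}$ we dehomogenize all forms, keeping their names, and we let $e$ be the fiber coordinate of $p$. Then $\fm\cdot\so_{Y_0}=(e)$ and
\begin{equation}\label{E:first}
F=e^d\Big(\sum_lu_lP_l+e^rh\Big).
\end{equation}
Near a point of $W$ we complete $u=(u_1,\ldots,u_c)$ to local analytic coordinates $(u,z)$ on $\PP^{n-1}$, so that $z$ gives coordinates on $W$. By induction on $j$, the variety $Y_j$ has a chart with coordinates $(s,w,z)$ in which $e=s$, $u=s^jw$, $E_j=(s=0)$ and $S_j=(w=0)$. This chart contains all of $S_j$ over the given neighborhood, and it meets no $E_i$ with $i<j$. Thus the center $S_j\cap E_j$ is smooth of codimension $c+1$, is isomorphic to $W$, and lies on no exceptional divisor other than $E_j$. It follows that
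$$A_j=n+jc\qquad\textrm{and}\qquad m_j=1.$$

Blowing up $(s=w=0)$ at each stage, we see that over this neighborhood $Y$ is covered by the following charts.
\begin{itemize}
\item For $0\le j<r$ and $1\le i\le c$, the chart $U_{j,i}$ has coordinates $s$, $t$, $z$ and $w_l$ for $l\ne i$. Setting $w_i=1$, we have
$$e=st,\qquad u_l=s^jt^{j+1}w_l,\qquad E_j=(s=0),\qquad E_{j+1}=(t=0).$$
By (\ref{E:first}),
\begin{equation}\label{E:middle}
F=s^{d+j}t^{d+j+1}\phi,\qquad\textrm{where}\quad\phi=\sum_lw_lP_l+s^{r-j}t^{r-j-1}h.
\end{equation}

\item The chart $U_r$ has coordinates $(s,w,z)$, with $e=s$, $u_l=s^rw_l$ and $E_r=(s=0)$. Here
\begin{equation}\label{E:last}
F=s^{d+r}\phi,\qquad\textrm{where}\quad\phi=\sum_lw_lP_l+h.
\end{equation}
\end{itemize}
Over $\PP^{n-1}\setminus W$ we have $Y=Y_0$, and there we put $\phi=G+e^rh$.

\emph{Step 2: transversality.} Let $y\in Y$ be a point with $e(y)=\phi(y)=0$. We claim that $d\phi$ is linearly independent at $y$ from the differentials of the equations of the $E_j$ passing through $y$. If $y$ does not lie over $W$, this is condition (2) of Definition \ref{D:admissible}. So assume that $y$ lies over $W$, and write $\bar P_l(z)$ and $\bar h(z)$ for the restrictions of $P_l$ and $h$ to $W$.

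Suppose first that $y\in U_r$. By (\ref{E:last}), the restriction of $\phi$ to $(s=0)$ is $\sum_lw_l\bar P_l+\bar h$. If its derivatives in the variables $w_l$ vanish at $y$, then all $\bar P_l$ vanish there, and so does $\bar h$. Hence $y$ lies over $T'$. The differential in the variables $z$ is then $\sum_lw_l\,d\bar P_l+d\bar h$, which is nonzero by condition (3).

Suppose next that $y\in U_{j,i}\setminus U_r$. Since $y$ lies over $W$, we have $s^jt^{j+1}=0$ at $y$. We also have $s^{r-j}t^{r-j-1}=0$ at $y$. Indeed, $st$ vanishes at $y$, so this could fail only if $j=r-1$ and $s(y)\ne0$, and such a point belongs to $U_r$. By (\ref{E:middle}), the restriction of $\phi$ to the subspace $\big(s=s(y),\ t=t(y)\big)$ is therefore $\sum_lw_l\bar P_l$. If its derivatives in the variables $w_l$, $l\neq i$, vanish at $y$, then all $\bar P_l$ vanish there, because $w_i=1$ and $\phi(y)=0$. Hence $y$ lies over $T$, and $\sum_lw_l\,d\bar P_l\neq0$ by condition (3). This proves the claim.

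The claim shows that $(\phi=0)$ contains no $E_j$. So it is the strict transform $B$, and $N_j=d+j$. It also shows that $B+\sum_jE_j$ has simple normal crossings near the fiber over the origin. Since $Y\to X$ is proper and is an isomorphism away from the origin, $(F=0)$ is smooth in a punctured neighborhood of the origin, and $Y\to X$ is a log resolution there.

\emph{Step 3: the dual complex.} The charts show that $E_i\cap E_j$ is empty for $|i-j|\ge2$, and that $E_j\cap E_{j+1}$ is a $\PP^{c-1}$-bundle over $W$, with homogeneous fiber coordinates $w$. It remains to show that each $B\cap E_j$ and each $B\cap E_j\cap E_{j+1}$ is nonempty and connected. For $z\in W$ put
$$H_z=\Big\{[w]\in\PP^{c-1}:\sum_lw_l\bar P_l(z)=0\Big\}.$$
This is a hyperplane or the whole space. It is nonempty and connected, since $c\ge2$. From (\ref{E:middle}) and (\ref{E:last}) we read off the following.
\begin{itemize}
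\item The fiber of $B\cap E_j\cap E_{j+1}$ over $z\in W$ is $H_z$.

\item For $0<j<r$, the fiber of $E_j$ over $z$ is the blow-up of $\PP^c$ at a point, which is a $\PP^1$-bundle over $\PP^{c-1}$. In both $U_{j-1,i}$ and $U_{j,i}$ the restriction of $\phi$ to $E_j$ is $\sum_lw_l\bar P_l$. So the fiber of $B\cap E_j$ over $z$ is a $\PP^1$-bundle over $H_z$.

\item The fiber of $E_r$ over $z$ is $\PP^c$. The fiber of $B\cap E_r$ is the linear subspace $\big(w_0\bar h(z)+\sum_lw_l\bar P_l(z)=0\big)$.

\item $E_0$ is the blow-up of $\PP^{n-1}$ along $W$, and $B\cap E_0$ maps onto $(G=0)$. The fiber is $H_z$ over $z\in W$ and a single point elsewhere.
\end{itemize}
In each case we have a proper surjection with connected fibers onto a connected variety, so the intersection is nonempty and connected.
\end{proof}

We now apply the proposition to two polynomials:
\begin{equation}\label{E:pair}
f=x_1^d+\cdots+x_n^d,\qquad g=x_1P_1+\cdots+x_cP_c+h,
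\end{equation}
where $P_1,\ldots,P_c$ are general forms of degree $d-1$ and $h$ is a general form of degree $d+r$.

\begin{proposition}\label{P:pair}
The polynomials in (\ref{E:pair}) have isolated singularities at the origin and log resolutions with isomorphic numerical data. Their minimal exponents are
$$\me_f=\frac nd\qquad\textrm{and}\qquad\me_g=\frac{n+rc}{d+r}.$$
\end{proposition}

\begin{proof}
We write $f$ in the form (\ref{E:shape}) as
$$f=f\cdot1+x_2\cdot0+\cdots+x_c\cdot0,$$
with $u_1=f$, with $u_l=x_l$ for $2\le l\le c$, and with no term of degree $d+r$. Then $W$ is a Fermat hypersurface in $\PP^{n-c}$. It is smooth, and it is connected because $n-c\ge3$. The hypersurface $(f=0)\subset\PP^{n-1}$ is smooth and $T$ is empty. So this expression is admissible.

For $g$ we take $u_l=x_l$, so that $W\cong\PP^{n-c-1}$. The form $G=\sum_lx_lP_l$ is a general member of a linear system with base locus $W$, and the restrictions of $P_1,\ldots,P_c,h$ to $W$ are general forms. Conditions (2) and (3) follow from Bertini's theorem. The first assertion now follows from Proposition \ref{P:resolution}.

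The blow-up of the origin is already a log resolution of $f$, so (\ref{E:lichtin}) gives $\me_f\ge n/d$. Lemma \ref{L:weights}, with all weights equal to $1$, gives the opposite inequality.

Since $n>cd$, the quotient $(n+jc)/(d+j)$ decreases with $j$. Applying (\ref{E:lichtin}) to the resolution of Proposition \ref{P:resolution}, we get
$$\me_g\ge\frac{n+rc}{d+r}.$$
Now give $x_1,\ldots,x_c$ the weight $r+1$ and the other variables the weight $1$. The sum of the weights is $n+rc$, and every monomial of $g$ has weight at least $d+r$. Lemma \ref{L:weights} gives the opposite inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{thma}]
Take $c=2$, and choose $d\ge2$ such that
$$n=bd\qquad\textrm{and}\qquad r=\frac{(b-a)d}{a-2}$$
are integers. Then $r\ge1$ and $n>2d$, so (\ref{E:parameters}) holds. We have $n/d=b$ and $n+2r=a(d+r)$. The theorem follows from Proposition \ref{P:pair}.
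\end{proof}

\begin{proof}[\textbf{Proof of Corollary} \ref{C:B}]
Since $k+\alpha>2$, we can choose rational numbers $a$ and $b$ with $2<a<k+\alpha$ and $b>k+1$. Take $f$ and $g$ as in Theorem \ref{thma}. By Lemma \ref{L:criteria}, the hypersurface $(f=0)$ has all three properties and $(g=0)$ has none of them.
\end{proof}

\begin{example}\label{Ex:A1A2}
The smallest parameters allowed by (\ref{E:parameters}) are $c=d=2$, $r=1$ and $n=5$. The expression
$$g=x_1x_3+x_2x_4+x_5^3,$$
with $u_1=x_1$ and $u_2=x_2$, is admissible: $W$ is a plane, $T$ is the vertex of the projective tangent cone, and $T'$ is empty. So the fourfold singularities $A_1$ and $A_2$ both have a log resolution whose dual complex is a triangle with labels
$$(1,1,0),\qquad(5,2,1),\qquad(7,3,1).$$
Their minimal exponents are $5/2$ and $7/3$. Thus each of the two exceptional vertices computes the minimal exponent of one of the two singularities.
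\end{example}

\begin{remark}\label{R:codimone}
The number $(n+rc)/(d+r)$ is always greater than $c$. To reach the interval $(1,2]$ of Question \ref{Q:two} by this method, we would need $c=1$. In that case the set $H_z$ in Step 3 is nonempty only for $z\in T$. The intersection $B\cap E_j\cap E_{j+1}$ is then empty for $f$ and nonempty for $g$, so the two dual complexes differ.
\end{remark}

\section{Relation between minimal exponents and ideals of derivatives}\label{S:derivatives}

We first bound $\me_f$ from both sides by a single threshold.

\begin{proposition}\label{P:twosided}
If $f$ has an isolated singularity at the origin, then
$$\tfrac12\lct\big(\fd_1(f)\big)\le\me_f\le\lct\big(\fd_1(f)\big).$$
\end{proposition}

\begin{proof}
The first inequality follows from (\ref{E:ckm}), since $(f)+\fd_1(f)^2$ contains $\fd_1(f)^2$.

For the second, let $\fa$ be the $\fm$-primary component of $\fd_1(f)$ and put $\fb=\fm\fa$. For any arc $\gamma$ through the origin, the chain rule gives
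$$\ord_\gamma(f)-1\ge\ord_\gamma(\fa)+\ord_\gamma(\fm)-1.$$
Hence $f$ is integral over $\fb$. Lemma \ref{L:product} applies only to elements of $\fb$ itself, so we deform $f$.

Let $\rho:Y\to X$ be a log resolution of $\fb$ which is an isomorphism away from the origin, and write $\fb\cdot\so_Y=\so_Y(-D)$ with $D=\sum_iM_iD_i$. Let $L_0$ be the linear span of a finite set of generators of $\fb$, and let $L=L_0+\fC f$. For nonzero $F\in L$ we have $\operatorname{div}(\rho^*F)=D+B_F$ with $B_F$ effective, because $F$ is integral over $\fb$. The divisors $B_F$ with $F\in L_0$ form a base point free linear system.

Let $L^\circ\subset L$ be the set of nonzero $F$ such that $B_F$ meets every intersection of the $D_i$ transversally. It is Zariski open, since these intersections are proper, and it meets $L_0$ by Bertini's theorem. Every $F\in L^\circ$ has an isolated singularity at the origin, with $\rho$ as a log resolution. By A'Campo's formula \cite{AC75}, its Milnor number satisfies
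$$1+(-1)^{n-1}\mu(F)=\sum_iM_i\cdot\chi\Big(D_i\setminus\Big(B_F\cup\bigcup_{j\neq i}D_j\Big)\Big).$$
The intersections of $B_F$ with the strata of $D$ form smooth proper families over the connected variety $L^\circ$. By Ehresmann's theorem and additivity of $\chi$, the right hand side is constant on $L^\circ$. By Lemma \ref{L:families}(2), $\me_F$ is constant on $L^\circ$ as well.

Choose $F\in L^\circ\cap L_0$. Since $L^\circ$ is dense in $L$, Lemma \ref{L:families}(1) gives $\me_f\le\me_F$. Since $F\in\fm\fa$, Lemma \ref{L:product} gives $\me_F\le\lct(\fa)$.
\end{proof}

Next we return to the polynomials in (\ref{E:pair}). The singular locus of the tangent cone of $g$ lowers the minimal exponent as soon as $n>cd$. We show that it has no effect on $\cP(g)$ until $n$ is about twice as large.

\begin{proposition}\label{P:polytope}
Assume (\ref{E:parameters}) and $n\le(2c-1)(d-1)+1$. For $f$ and $g$ as in (\ref{E:pair}), both $\cP(f)$ and $\cP(g)$ are equal to
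$$\cP=\Big\{(t,t_0,t_1,\ldots)~:~t_0\le1,\quad t+\sum_{k<d}(d-k)t_k\le n\Big\}.$$
\end{proposition}

\begin{proof}
Both polynomials have multiplicity $d$. So for $k<d$ the ideals $\fd_k(f)$ and $\fd_k(g)$ have order $d-k$ at the origin, and for $k\ge d$ they are trivial there. Testing with the hypersurface itself and with the exceptional divisor $E_0$ of the blow-up $Y_0$ of the origin, we get $\cP(f)\subseteq\cP$ and $\cP(g)\subseteq\cP$.

For $1\le k<d$ we have $\fd_k(f)\cdot\so_{Y_0}=\so_{Y_0}(-(d-k)E_0)$. Hence $Y_0$ is a log resolution of $\fm$ and all the $\fd_k(f)$, and $\cP(f)=\cP$.

For $g$ we first treat the initial form $G=\sum_lx_lP_l$, whose singularity is not isolated. The hypersurface $(G=0)\subset\PP^{n-1}$ is smooth outside $W$. It is also smooth along $W\setminus T$, where $dG=\sum_lP_l\,dx_l\neq0$. At a point of $T$, the functions $x_1,\ldots,x_c,P_1,\ldots,P_c$ are part of a coordinate system, and $G$ is a nondegenerate quadratic form in these $2c$ coordinates. So, away from the origin, $\fd_1(G)$ is the ideal of the cone over $T$, and $\fd_k(G)$ is trivial for $k\ge2$.

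For $k<d$, Euler's formula shows that $\fd_k(G)$ is generated by forms of degree $d-k$. Writing $\mathcal{I}$ for the ideal of $p^{-1}(T)\subset Y_0$, we obtain
$$\fd_1(G)\cdot\so_{Y_0}=\mathcal{I}\cdot\so_{Y_0}(-(d-1)E_0),\qquad\fd_k(G)\cdot\so_{Y_0}=\so_{Y_0}(-(d-k)E_0)\quad(2\le k<d).$$
Therefore the blow-up of $Y_0$ along $p^{-1}(T)$ is a log resolution of $\fm$ and all the $\fd_k(G)$. Each component of the new exceptional divisor has log discrepancy $2c$. Along it, $G$ has order $2$, the ideal $\fd_1(G)$ has order $1$, and the remaining ideals have order $0$. So $\cP(G)$ is the subset of $\cP$ defined by $2t_0+t_1\le2c$. This inequality holds on all of $\cP$, because
$$2t_0+t_1\le2t_0+\frac{n-dt_0}{d-1}=\frac{n+(d-2)t_0}{d-1}\le\frac{n+d-2}{d-1}\le2c.$$
Thus $\cP(G)=\cP$.

Finally, consider the family $g_\tau=G+\tau^rh$, for $\tau\in\fC$. We have $g_0=G$, and $g_\tau(x)=\tau^{-d}g(\tau x)$ for $\tau\ne0$. Fix a rational point $(t,t_0,t_1,\ldots)$ of $\cP$, with common denominator $M$. The ideals
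$$\fb_\tau=\fm^{Mt}\prod_k\fd_k(g_\tau)^{Mt_k}$$
are the restrictions to the fibers of a single ideal on $X\times\fC$, and $\lct(\fb_0)\ge1/M$. The log canonical threshold at the origin is lower semicontinuous in such a family \cite[Theorem 4.9]{Mus02}. So $\lct(\fb_\tau)\ge1/M$ for general $\tau$, and the given point lies in $\cP(g_\tau)=\cP(g)$. Since rational points are dense in $\cP$ and $\cP(g)$ is closed, we conclude that $\cP(g)=\cP$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{thmc}]
If $\cP(f)=\cP(g)$, then $\lct(\fd_1(f))=\lct(\fd_1(g))$, and Proposition \ref{P:twosided} gives
$$\me_f\le\lct\big(\fd_1(f)\big)=\lct\big(\fd_1(g)\big)\le2\me_g.$$
This proves (1).

For (2), take $c\ge2$, $d\ge3$, $r\ge1$ and $n=(2c-1)(d-1)+1$. Then $n-cd=(c-1)(d-2)>0$, so (\ref{E:parameters}) holds. By Propositions \ref{P:pair} and \ref{P:polytope}, the polynomials in (\ref{E:pair}) have log resolutions with isomorphic numerical data and satisfy $\cP(f)=\cP(g)$. Moreover,
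$$\lim_{r\to\infty}\frac{\me_f}{\me_g}=\frac{n}{cd}=2-\frac1c-\frac{2(c-1)}{cd}.$$
So $\me_f/\me_g>2-\epsilon$ if we first take $c$ and $d$ large, and then $r$ large.

These two polynomials have the same number of variables and the same multiplicity, while $\me_f\neq\me_g$. The last assertion of the theorem therefore follows from Lemma \ref{L:summation}.
\end{proof}

\begin{example}\label{Ex:cubic}
Let $c=2$, $d=3$ and $n=7$. Then $f$ is the Fermat cubic in seven variables, and the initial form of $g$ defines a general cubic fivefold containing a $\PP^4$. For every $r\ge1$, both $\cP(f)$ and $\cP(g)$ are defined by
$$t_0\le1,\qquad t+3t_0+2t_1+t_2\le7.$$
In particular $\lct(\fm\cdot\fd_1(f))=\lct(\fm\cdot\fd_1(g))=7/3$. On the other hand,
$$\me_f=\frac73\qquad\textrm{and}\qquad\me_g=2+\frac1{r+3}.$$
So, in a fixed dimension, one set $\cP$ is compatible with infinitely many minimal exponents.
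\end{example}

\end{document}
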